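\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\smallskip\noindent\textit{Proof.}\ }{\hfill$\square$\par\smallskip}
\newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{Exact bounds on the onset of Gaussian scaling in the
two-dimensional Ising spin glass with bimodal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two exact inequalities are derived for the square-lattice Ising spin glass
with bimodal interactions. They test the proposal that this model scales
like the one with Gaussian interactions once the temperature exceeds the
finite-size crossover $T^{*}(L)$ set by the energy gap. Both bound the
stiffness of a sample of odd size $L$ from below by the inverse of its
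thermal energy. One concerns the domain-wall free energy, the other the
correlation length of strips. Gaussian scaling with stiffness exponent
$\theta<0$ therefore requires of order $L^{|\theta|}$ excitation quanta per
sample, whereas the crossover occurs at one quantum. If the specific heat
follows any power law $T^{-\alpha}$, Gaussian scaling fails over a
polynomially wide range above $T^{*}(L)$. If the Gaussian stiffness exponent
takes over at the crossover, then $\nu\ge 1/|\theta|+(1-\alpha)/2$, which
exceeds the Gaussian value. The proposal thus cannot hold in the form in
which it has been tested numerically.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether the critical behavior of the two-dimensional Ising spin glass
depends on the bond distribution has been debated for decades. For Gaussian
bonds the picture is simple. The energy of a domain wall of size $L$ scales
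as $L^{\theta}$ with $\theta=-0.282(2)$,\cite{hartmann} and the correlation
length diverges as $T^{-\nu_{\rm G}}$ with
$\nu_{\rm G}=1/|\theta|\approx 3.54$. For bimodal bonds the levels are
spaced by $4J$, and zero-temperature domain-wall energies do not decay with
$L$.\cite{hartmann} A finite sample is confined to its ground states below a
crossover temperature $T^{*}(L)$.

J\"org {\em et al.}\cite{joerg} proposed that above $T^{*}(L)$ the
discreteness is forgotten, so that the bimodal model has power-law
singularities with the Gaussian exponents. Katzgraber, Lee, and
Campbell\cite{klc} tested this with Monte Carlo data for $L\le128$. They
found that corrections to scaling are too large for the proposal to be
confirmed or rejected.

Here we test the proposal analytically. Let $\cN$ be the mean number of
quanta $4J$ that a sample of area $L^2$ gives off when its temperature is
halved, so that the crossover corresponds to $\cN\sim1$. We prove that the
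stiffness of samples of odd size satisfies
\begin{equation}
\text{stiffness}\;\gtrsim\;\frac{J}{1+\cN}
\label{eq:headline}
\end{equation}
somewhere in each octave of temperatures. The precise statements are
Theorems~\ref{th:dw} and \ref{th:strip}. They have explicit constants and
use no scaling assumption. A stiffness of order $L^{\theta}$ is thus out of
reach until $\cN\gtrsim L^{|\theta|}$, far beyond the crossover. The
specific heat and the stiffness cannot both behave as proposed for all
$T\gg T^{*}(L)$, however large the system.

Section~\ref{sec:model} defines the model and the observables and states
the scaling forms to be tested. Earlier work is reviewed in
Sec.~\ref{sec:previous}. The two inequalities are proved in
Sec.~\ref{sec:results}, and their consequences for universality are drawn
in Sec.~\ref{sec:fss}.

\section{Model, observables, and finite-size scaling relations}
\label{sec:model}

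We consider spins $S_i=\pm1$ on the square lattice with
\begin{equation}
\cH=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j ,
\end{equation}
where the $J_{ij}=\pm1$ are independent and symmetric. Energies are in
units of $J$, and $\beta=1/T$. Thermal and disorder averages are written
$\langle\cdots\rangle$ and $\av{\cdots}$, and $c_{\rm V}(L,T)$ is the
disorder-averaged specific heat per spin. We use three geometries, all with
$L\ge3$:
\begin{enumerate}
\item[(a)] $L\times L$ samples with periodic boundaries, $L$ odd;
\item[(b)] $L\times L$ samples with helical boundaries, $L$ even, in which
site $i$ is coupled to $i\pm1$ and $i\pm L$ modulo $L^2$;
\item[(c)] strips of odd width $L$ and length $n\to\infty$, periodic in
both directions.
\end{enumerate}
Antiperiodic boundary conditions reverse the bonds on a seam. The seam has
$L$ bonds in (a). In (b) it consists of the $L+1$ bonds that wrap around
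from the last sites to the first. In (c) it consists of the $L$ bonds
between two adjacent layers. In every case the number of reversed bonds is
odd. A tilde marks quantities of the antiperiodic sample, whose bonds have
the same distribution as the original ones.

The thermal energy is measured by
\begin{equation}
\cN(L,T)=\frac{L^2}{4}\int_{T/2}^{T}c_{\rm V}(L,T')\,dT' ,
\label{eq:N}
\end{equation}
with $c_{\rm V}$ taken in the geometry under discussion.

We use two measures of stiffness. In (a) and (b) it is the median of the
domain-wall free energy $\Delta F=\tilde F-F$,
\begin{equation}
m(L,T)=\sup\{\epsilon:\ {\rm Prob}(|\Delta F|<\epsilon)\le\tfrac12\}.
\end{equation}
In (c) the transfer matrices commute with global spin reversal. Let
$\Pi_n^{+}$ and $\Pi_n^{-}$ be the product of $n$ of them, restricted to
even and to odd vectors. The Lyapunov exponents\cite{fk} and the usual
correlation length of the strip are
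\begin{equation}
\lambda_\pm=\lim_{n\to\infty}\frac1n\av{\ln\|\Pi_n^\pm\|},\qquad
\frac{1}{\xi_\parallel}=\lambda_+-\lambda_- .
\label{eq:xi}
\end{equation}
The exponent $\lambda_+$ is $-\beta$ times the free energy per layer. It is
analytic in $\beta$,\cite{ruelle} and
$d^2\lambda_+/d\beta^2=LT^2c_{\rm V}$. The stiffness of the strip is
\begin{equation}
\Gamma(L,T)=T\,\xi_\parallel(L,T)/L .
\end{equation}

In the Gaussian universality class $m/T$ and $\xi_\parallel/L$ are
functions of $y=TL^{1/\nu_{\rm G}}$. These functions behave as $1/y$ for
small $y$ and fall off faster for large $y$. Gaussian finite-size scaling
therefore implies
\begin{equation}
m(L,T)\le c\,L^{\theta},\qquad \Gamma(L,T)\le c\,L^{\theta}
\label{eq:G}
\end{equation}
with a constant $c$, wherever it applies. According to the proposal of
Ref.~\onlinecite{joerg}, the effective couplings are continuous for
$T\gg T^{*}(L)$. Equation~(\ref{eq:G}) should then hold there for either
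parity of $L$.

\section{Summary of previous results}
\label{sec:previous}

Early studies of the bimodal model described the specific heat by an
activated law, with a gap of either $4J$ (Ref.~\onlinecite{saul}) or $2J$
(Refs.~\onlinecite{wang} and \onlinecite{lukic}). In the power-law scenario
of Ref.~\onlinecite{joerg}, hyperscaling gives
$c_{\rm V}\sim T^{-\alpha}$ with $\alpha=-2\nu_{\rm G}\approx-7.1$. The
effective exponent measured in Ref.~\onlinecite{klc} is $-4.21(2)$.

Later simulations have not produced agreement. Fernandez
{\em et al.}\cite{fernandez} found common critical behavior for the two
distributions. Lundow and Campbell\cite{lundow} concluded that the
universality classes differ.

The work closest to ours is that of Thomas, Huse, and
Middleton.\cite{thm,thm2} They combined a droplet picture with exact
finite-size partition functions. In their picture domain-wall entropies
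grow as $L^{\theta_S}$ with $\theta_S\approx0.5$, and domain-wall free
energies remain of order $J$ up to a length $T^{-1/\theta_S}$. Assuming that
the Gaussian $\theta$ applies beyond this length, they predicted
$\alpha=1-2/\theta_S\approx-3$, a violation of hyperscaling, and
$\nu=1/|\theta|+1/\theta_S\approx5.5$. The idea that the crossover length
enters $\nu$ is theirs. Our inequalities need no picture of the
excitations. They also control the stiffness {\em beyond} the crossover,
where the droplet theory has to assume its form.

Our starting point, the dependence of the allowed domain-wall energies on
the parity of $L$, is familiar from zero-temperature
studies.\cite{hartmann,amoruso} We show that it still constrains a sample
that contains many excitations. Theorem~\ref{th:dw} has the form of a
Wegner estimate,\cite{wegner} with the temperature as the averaged
parameter. Lemma~\ref{lem:cos} is a local version of the classical
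$\cos\pi\rho$ argument for the minimum modulus of an entire
function.\cite{hayman} We know of no earlier rigorous test of the proposal.

\section{Results}
\label{sec:results}

Both inequalities rest on one arithmetic fact.

\begin{lemma}
\label{lem:parity}
In geometries (a)--(c), for any two spin configurations $S$ and $S'$,
\begin{equation}
\tilde\cH(S')-\cH(S)\equiv2\pmod 4 .
\end{equation}
\end{lemma}

\begin{proof}
Reversing one spin changes the energy by twice a sum of four terms $\pm1$,
which is a multiple of $4$. All energies of a sample are thus congruent to
$-\sum J_{ij}$ modulo $4$. Reversing an odd number of bonds changes this
sum by twice an odd number.
\end{proof}

\subsection{Domain-wall free energy}

The idea is as follows. As long as the energies of the two samples are
sharply defined, $\beta\Delta F$ has slope at least about $2$ in modulus as
a function of $\beta$. It can stay near zero only by turning around often,
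and each turn releases thermal energy.

\begin{theorem}
\label{th:dw}
In geometry (a) or (b), fix any bond realization, an interval
$I=[\beta_1,\beta_2]$, and $s>0$. Let $U$ be the decrease of
$\langle\cH\rangle+\langle\tilde\cH\rangle$ across $I$. Then the set
$A=\{\beta\in I:|\beta\Delta F|<s\}$ has length
\begin{equation}
|A|\le s+\tfrac14(s+1)\,U .
\label{eq:sample}
\end{equation}
Consequently, for all $T>0$ and $\epsilon>0$, with $\cN=\cN(L,T)$,
\begin{equation}
T\!\int_{1/T}^{2/T}\!{\rm Prob}(|\Delta F|<\epsilon)\,d\beta
\le2\epsilon+(4\epsilon+2T)\,\cN .
\label{eq:wegner}
\end{equation}
If $T\cN\le1/16$, then
\begin{equation}
m(L,T')\ge\frac{1}{16(1+2\cN)}
\label{eq:m}
\end{equation}
for at least half of the values $1/T'\in[1/T,2/T]$.
\end{theorem}

\begin{proof}
Put $\phi(\beta)=\beta\Delta F=\ln(Z/\tilde Z)$ and
$V={\rm Var}\,\cH+{\rm Var}\,\tilde\cH$, where the variances are thermal.
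Then
\begin{equation}
\phi'=\langle\tilde\cH\rangle-\langle\cH\rangle,\quad
|\phi''|\le V,\quad \int_IV\,d\beta=U .
\label{eq:derivs}
\end{equation}
Draw $S$ and $S'$ independently from the two Gibbs distributions. By
Lemma~\ref{lem:parity}, $[\tilde\cH(S')-\cH(S)]^2\ge4$. Averaging gives
$\phi'^2+V\ge4$.

Let $p_a(y)=\max\{-a,\min\{a,y\}\}$. We have
\begin{equation}
\phi'\,p_2(\phi')+V\ge4 .
\label{eq:point}
\end{equation}
Indeed, for $|\phi'|\le2$ this is the inequality just obtained, and for
$|\phi'|>2$ the first term alone exceeds $4$.

The function $B=p_s(\phi)\,p_2(\phi')$ is Lipschitz on $I$ and obeys
$|B|\le2s$. Almost everywhere,
\begin{equation}
B'\ge{\bf 1}_A\,\phi'\,p_2(\phi')-s|\phi''| .
\end{equation}
Integrating over $I$ and using Eq.~(\ref{eq:derivs}), we find
\begin{equation}
\int_A\phi'\,p_2(\phi')\,d\beta\le4s+sU .
\end{equation}
Integration of Eq.~(\ref{eq:point}) over $A$ now gives
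$4|A|\le4s+sU+U$, which is Eq.~(\ref{eq:sample}).

Next take $I=[1/T,2/T]$ and $s=2\epsilon/T$. On $I$, the event
$|\Delta F|<\epsilon$ implies $|\phi|<s$. The two samples are equally
distributed, so $\av{U}=8\cN$. Averaging Eq.~(\ref{eq:sample}) over the
disorder and multiplying by $T$ gives Eq.~(\ref{eq:wegner}).

Finally, let $\epsilon=1/[16(1+2\cN)]$ and $T\cN\le1/16$. The right side of
Eq.~(\ref{eq:wegner}) is then at most $1/4$. The integrand can therefore
exceed $1/2$ on at most half of $I$, which proves Eq.~(\ref{eq:m}).
\end{proof}

\subsection{Correlation length}

For strips we use Lemma~\ref{lem:parity} differently. It implies that
$Z+\tilde Z$ and $Z-\tilde Z$ are, up to a common factor and a sign, the
values of one polynomial at two opposite points. Their ratio can then be
bounded by potential theory.

\begin{lemma}
\label{lem:cos}
Let $Q\neq0$ be a polynomial with nonnegative coefficients. Put
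$g(u)=\ln Q(e^u)$ and $r(u)=g(u)-\ln|Q(-e^u)|\ge0$. For $\kappa>0$ and real
$u_0$, let $w(u)=\cos\kappa(u-u_0)$ on the interval $I$ given by
$|u-u_0|\le\pi/2\kappa$. Then
\begin{equation}
\int_Iw\,r\,du\le\frac{\cosh\pi\kappa-1}{\kappa^2}\int_Iw\,g''\,du .
\label{eq:cos}
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon>0$ define
\begin{equation}
M(u,t)=\tfrac12\ln\big(|Q(e^{u+it})|^2+\epsilon^2\big).
\end{equation}
This function is smooth and subharmonic. Since the coefficients of $Q$ are
nonnegative, it is even in $t$ and largest at $t=0$. Put
$g_\epsilon(u)=M(u,0)$ and $D(u,t)=g_\epsilon(u)-M(u,t)$. Then
\begin{equation}
D\ge0,\qquad \nabla^2D\le g_\epsilon'' ,
\end{equation}
and both $D$ and $\partial_tD$ vanish at $t=0$.

On the rectangle $R=I\times[0,\pi]$ take the harmonic function
\begin{equation}
h(u,t)=\kappa^{-1}\,w(u)\sinh\kappa(\pi-t)\ge0 .
\end{equation}
With $\partial_{\rm n}$ the outward normal derivative, Green's identity
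reads
\begin{equation}
\iint_Rh\,\nabla^2D=\oint_{\partial R}
\big(h\,\partial_{\rm n}D-D\,\partial_{\rm n}h\big).
\end{equation}
The side $t=0$ contributes nothing. On the other three sides $h=0$ and
$-\partial_{\rm n}h\ge0$, so each contributes a nonnegative amount. On the
side $t=\pi$ we have $-\partial_{\rm n}h=w$. Hence
\begin{align}
\int_Iw(u)D(u,\pi)\,du&\le\iint_Rh\,g_\epsilon''\nonumber\\
&=\frac{\cosh\pi\kappa-1}{\kappa^2}\int_Iw\,g_\epsilon''\,du .
\end{align}
Now let $\epsilon\to0$. Because $Q(e^u)>0$, we have $g_\epsilon''\to g''$
uniformly on $I$. Also $D(u,\pi)\to r(u)$, and Fatou's lemma gives
Eq.~(\ref{eq:cos}).
\end{proof}

\begin{theorem}
\label{th:strip}
In geometry (c), let $\beta_0>b/2>0$ and
$w(\beta)=\cos[\pi(\beta-\beta_0)/b]$. With the integrals taken over
$|\beta-\beta_0|\le b/2$,
\begin{equation}
\int\frac{w}{\xi_\parallel}\,d\beta\le K(b)\,L\int w\,T^2c_{\rm V}\,d\beta ,
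\label{eq:strip}
\end{equation}
where
\begin{equation}
K(b)=\frac{b^2}{\pi^2}\Big(\cosh\frac{\pi^2}{2b}-1\Big).
\end{equation}
In particular, for every $T\le1/5$ there is a $T'\in[T/2,T]$ with
\begin{equation}
\Gamma(L,T')\ge\frac{1}{17\,\cN(L,T)} .
\label{eq:Gamma}
\end{equation}
\end{theorem}

\begin{proof}
Take a strip of finite length $n$. It has $2nL$ bonds, so a configuration
with $k$ unsatisfied bonds has energy $2k-2nL$. Let $q_k$ count the
configurations with $k$ unsatisfied bonds in the periodic and the
antiperiodic sample together. Put $Q(x)=\sum_kq_kx^k$ with
$x=e^{u}=e^{-2\beta}$. By Lemma~\ref{lem:parity}, one of the two samples
supplies only even $k$ and the other only odd $k$. Therefore
\begin{align}
e^{2nL\beta}\,Q(x)&=Z+\tilde Z=2\,{\rm Tr}\,\Pi_n^+ ,\\
e^{2nL\beta}\,|Q(-x)|&=|Z-\tilde Z|=2\,|{\rm Tr}\,\Pi_n^-| .
\end{align}

Apply Lemma~\ref{lem:cos} with $\kappa=\pi/2b$. Since
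$d^2/du^2=\frac14d^2/d\beta^2$, it gives
\begin{equation}
\int w\,r_n\,d\beta\le K(b)\int w\,
\frac{d^2\ln{\rm Tr}\,\Pi_n^+}{d\beta^2}\,d\beta ,
\label{eq:finite}
\end{equation}
where $r_n=\ln({\rm Tr}\,\Pi_n^+/|{\rm Tr}\,\Pi_n^-|)\ge0$. We average over
the disorder, divide by $n$, and let $n\to\infty$.

The even blocks of the transfer matrices have strictly positive entries.
The ratio of any two entries of $\Pi_n^+$ is thus bounded uniformly in $n$,
and $n^{-1}\av{\ln{\rm Tr}\,\Pi_n^+}\to\lambda_+$. These functions of
$\beta$ are convex, so their second derivatives converge weakly as
measures. The right side of Eq.~(\ref{eq:finite}) therefore tends to the
right side of Eq.~(\ref{eq:strip}).

On the left side, $|{\rm Tr}\,\Pi_n^-|\le2^L\|\Pi_n^-\|$ implies
\begin{equation}
\liminf_{n\to\infty}\,n^{-1}\av{r_n}\ge\lambda_+-\lambda_-
=1/\xi_\parallel .
\end{equation}
Fatou's lemma completes the proof of Eq.~(\ref{eq:strip}).

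For the last claim choose the window $[1/T,2/T]$. Then $b=1/T$ and
$\int w\,d\beta=2/\pi T$. By Eq.~(\ref{eq:N}) and $w\le1$, the right side of
Eq.~(\ref{eq:strip}) is at most $4K\cN/L$. At some $T'\in[T/2,T]$ we thus
have $1/\xi_\parallel\le2\pi KT\cN/L$, and hence
$\Gamma\ge1/(4\pi K\cN)$. The function $K$ is decreasing with
$K(5)<1.34$, so $4\pi K<17$.
\end{proof}

The width $b$ may be kept fixed as $T\to0$. Equation~(\ref{eq:strip}) then
compares $\xi_\parallel$ with $c_{\rm V}$ in a temperature window of
vanishing relative width. For wide windows $K\to\pi^2/8$. This is exactly
the ratio realized by the Ising chain, where $1/\xi=-\ln\tanh\beta$ and
$T^2c_{\rm V}={\rm sech}^2\beta$ have integrals $\pi^2/8$ and $1$ over
$\beta>0$.

\section{Universality and finite-size scaling}
\label{sec:fss}

Comparing Eq.~(\ref{eq:G}) with the two theorems gives a necessary
condition that involves no further assumption.

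\begin{corollary}
\label{cor:N}
Let $T\le1/5$. If $\Gamma\le cL^\theta$ throughout $[T/2,T]$, then
\begin{equation}
\cN(L,T)\ge L^{|\theta|}/17c .
\end{equation}
If $m\le cL^\theta$ throughout $[T/2,T]$, then either
$1+2\cN\ge L^{|\theta|}/16c$ or $\cN>1/16T$.
\end{corollary}

To express this in terms of exponents, we grant the other half of the
proposal: above the crossover the specific heat is independent of size and
follows a power law $T^{-\alpha}$. We leave $\alpha$ free, except that a
finite entropy requires $\alpha\le0$. Then $\cN\sim L^2T^{1-\alpha}$, and
the crossover $\cN\sim1$ lies at
\begin{equation}
L\sim\ell(T)=T^{-(1-\alpha)/2},\qquad T^{*}(L)\sim L^{-2/(1-\alpha)} .
\end{equation}
We need only the upper bound, namely that for some $c_1,c_2>0$ and all
small $T$,
\begin{equation}
\cN(L,T)\le c_1\,[L/\ell(T)]^2\quad\text{for }L\ge c_2\,\ell(T).
\label{eq:P}
\end{equation}
Below, $c'$ denotes positive constants independent of $L$ and $T$.

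\begin{corollary}
\label{cor:window}
Assume Eq.~(\ref{eq:P}). For small $T$ and $L\ge c_2\ell(T)$, there is a
$T'\in[T/2,T]$ with
\begin{equation}
\Gamma(L,T')\ge c'\,[\ell(T)/L]^2 .
\label{eq:decay}
\end{equation}
The same holds for $m$ as long as $T[L/\ell(T)]^2$ is sufficiently small.
Hence Eq.~(\ref{eq:G}) is violated somewhere in $[T/2,T]$ for all odd $L$
with
\begin{equation}
c_2\,\ell(T)\le L\le c'\,\ell(T)^{1+\delta_0},\qquad
\delta_0=\frac{|\theta|}{2-|\theta|} .
\label{eq:window}
\end{equation}
\end{corollary}

\begin{proof}
Insert Eq.~(\ref{eq:P}) into Eqs.~(\ref{eq:Gamma}) and (\ref{eq:m}). The
bound in Eq.~(\ref{eq:decay}) exceeds $cL^\theta$ when $L^{2-|\theta|}$ is
less than a sufficiently small multiple of $\ell^2$.
\end{proof}

With the accepted value of $\theta$, $\delta_0\approx0.16$. At fixed size,
the violation extends from $T^{*}(L)$ up to a temperature of order
$T^{*}(L)\,L^{|\theta|/(1-\alpha)}$. The ratio of these two temperatures
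diverges with $L$. So the specific heat and the stiffness cannot both
behave as proposed for all $T\gg T^{*}(L)$, whatever the value of $\alpha$.
This is not a correction that disappears in larger samples.

One might keep the Gaussian stiffness exponent but let its amplitude depend
on temperature, $\Gamma\sim T^{-a}L^\theta$. The correlation length is the
size at which $\Gamma\sim T$, so that
\begin{equation}
\nu=(1+a)\,\nu_{\rm G}.
\label{eq:nu}
\end{equation}

\begin{corollary}
\label{cor:nu}
Assume Eq.~(\ref{eq:P}). Suppose that for some $\delta\ge0$ and
$c,c_3>0$ we have $\Gamma\le cT^{-a}L^\theta$ for all small $T$ and all odd
$L\ge c_3\,\ell(T)^{1+\delta}$. Then the exponent in Eq.~(\ref{eq:nu})
obeys
\begin{equation}
\nu\ge\nu_{\rm G}+\frac{1-\alpha}{2}\Big(1-\frac{\delta}{\delta_0}\Big).
\label{eq:nubound}
\end{equation}
\end{corollary}

\begin{proof}
Let $L$ be the smallest odd integer above
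$\max(c_2,c_3)\,\ell(T/2)^{1+\delta}$. The hypothesis then applies
throughout $[T/2,T]$. Equation~(\ref{eq:decay}) gives
$T^{-a}\,\ell^{-(1+\delta)|\theta|}\ge c'\,\ell^{-2\delta}$. Letting
$T\to0$, we obtain
\begin{equation}
a\ge\tfrac12(1-\alpha)\big[\,|\theta|-\delta(2-|\theta|)\,\big].
\end{equation}
Equation~(\ref{eq:nubound}) follows from Eq.~(\ref{eq:nu}).
\end{proof}

The proposal has a single crossover, which is the case $\delta=0$. It then
follows that
\begin{equation}
\nu\ge\nu_{\rm G}+\tfrac12(1-\alpha)\ge\nu_{\rm G}+\tfrac12 .
\label{eq:final}
\end{equation}
If the two models share $\theta$ from the crossover onward, they cannot
share $\nu$. The exponents predicted in Refs.~\onlinecite{thm} and
\onlinecite{thm2} have $(1-\alpha)/2=1/\theta_S$, so they satisfy the first
inequality in Eq.~(\ref{eq:final}) as an equality. Conversely,
$\nu=\nu_{\rm G}$ is possible only if $\delta\ge\delta_0$. That would
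require an additional, polynomially wide range of lengths over which the
stiffness drops faster than in the Gaussian model.

\begin{table}
\caption{
Consequences of the bounds for three values of $\alpha$, with
$\theta=-0.282$. The crossover is at $T\sim L^{-x^*}$, where
$x^*=2/(1-\alpha)$. Gaussian scaling is excluded below
$T\sim L^{-x_{\rm G}}$, where $x_{\rm G}=(2-|\theta|)/(1-\alpha)$. The last
column is Eq.~(\ref{eq:final}), which assumes a single crossover.
\label{tab:exp}}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}} l r c c c}
\hline\hline
Origin of $\alpha$ & $\alpha$ & $x^*$ & $x_{\rm G}$ & $\nu\ge$\\
\hline
Droplet theory\cite{thm} & $-3$ & 0.50 & 0.43 & 5.5\\
Monte Carlo\cite{klc} & $-4.21$ & 0.38 & 0.33 & 6.1\\
Gaussian hyperscaling & $-7.1$ & 0.25 & 0.21 & 7.5\\
\hline\hline
\end{tabular*}
\end{table}

Table~\ref{tab:exp} evaluates the bounds for several proposed values of
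$\alpha$. In its last row the excluded range swallows the Gaussian scaling
window $T\sim L^{-0.282}$ altogether. This can be seen directly from
Eq.~(\ref{eq:strip}). If $\xi_\parallel\lesssim L$ for $L\sim T^{-\nu}$,
then $T^2c_{\rm V}\gtrsim L^{-2}$ somewhere in the window, which requires
$\alpha\ge2-2\nu$. The pair $\nu\approx3.54$, $\alpha\approx-7.1$, against
which the data of Ref.~\onlinecite{klc} were compared, violates this
condition by two powers of $T$.

\section{Conclusion}
\label{sec:conclusion}

We have proved that the domain-wall free energy and the strip correlation
length of the bimodal Ising spin glass are bounded from below in terms of
its thermal energy. The bounds are averages over temperature and hold at
all sizes of the stated parity. They show that Gaussian scaling cannot
begin at the crossover $T^{*}(L)$. The scenario that Ref.~\onlinecite{klc}
could neither confirm nor reject, with a power-law specific heat and
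Gaussian scaling for all $T\gg T^{*}(L)$, is therefore false. The only
information about the Gaussian model used in this conclusion is its
standard scaling form, Eq.~(\ref{eq:G}), with $\theta<0$.

We have not settled the universality question in full. The proofs need an
odd seam, so they do not cover periodic samples of even size, although they
do cover helical ones. They do not show that the specific heat is a power
law, and they say nothing about $\eta$. The strict inequality
$\nu>\nu_{\rm G}$ is conditional on Eq.~(\ref{eq:P}) and on the Gaussian
stiffness exponent setting in before the length $\ell^{1+\delta_0}$. A
weaker form of universality, restricted to still larger lengths, remains
possible. Its test is now specific: at fixed $T$, the stiffness of odd
samples would have to decay faster than $L^{\theta}$ over a widening range
of sizes just beyond $\ell(T)$.

\end{document}
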